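\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\D}{\mathsf{D}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\thick}{thick}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

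\begin{document}

\title[NCCRs of edge rings]{Non-commutative crepant resolutions of edge rings of complete multipartite hypergraphs and of even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the results of Higashitani and Matsushita on edge rings of complete multipartite graphs in three directions. First, their description of the conic divisorial ideals, proved for at most four parts, holds for any number of parts. Second, for every $k$ we construct an explicit non-commutative crepant resolution (NCCR) of each Gorenstein edge ring of a complete multipartite $k$-uniform hypergraph with more than $k$ parts. Finally, we prove that the hypersurface $x_1\cdots x_m=y_1\cdots y_n$ always has an NCCR, and we determine when it has one given by divisorial ideals. In particular, the edge ring of every even cycle has an NCCR, but from length eight on, modules of higher rank are necessary.
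\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
Let $\kk$ be an algebraically closed field of characteristic $0$. Let $R$ be a normal toric ring over $\kk$ and let $M\neq0$ be a reflexive $R$-module. The ring $\End_R(M)$ is a \emph{non-commutative resolution} (NCR) if it has finite global dimension. It is an \emph{NCCR} if moreover $R$ is Gorenstein and $\End_R(M)$ is maximal Cohen--Macaulay (MCM) \cite{VdB2}. An NCCR is \emph{splitting} if $M$ is a direct sum of divisorial ideals.

Van den Bergh conjectured that every Gorenstein toric ring has an NCCR \cite[Conjecture 3.7]{VdB3}. The conjecture is open. The known cases include:
\begin{itemize}
\item rings of dimension three (\cite{Bro,IU,SpVdB2});
\item invariant rings of quasi-symmetric representations (\cite{SpVdB});
\item rings whose class groups have rank at most one (\cite{VdB2,T,MS});
\item Segre products of polynomial rings, Hibi rings with class group $\ZZ^2$, and some stable set rings (\cite{HN,N,M1});
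\item section rings of Calabi--Yau total spaces of sums of anti-nef line bundles on products of projective spaces (\cite[Theorem 1.5]{HaN}).
\end{itemize}
The NCCRs in this list are splitting. On the other hand, \v{S}penko and Van den Bergh found a toric ring with an NCCR but no splitting one \cite{SpVdB1}.

Our starting point is the paper \cite{HM} of Higashitani and Matsushita on the edge ring of the complete multipartite graph $K_{r_1,\ldots,r_n}$. They compute its class group, describe its conic divisorial ideals for $n\le4$, and study splitting NCCRs in the Gorenstein cases, the essential ones being $K_{2,2,2}$ and $K_4$. We remove the bound on $n$ and place these two rings in an infinite family with splitting NCCRs. We then show that the splitting property fails for Gorenstein edge rings in general.

\subsection{Edge rings of complete multipartite hypergraphs}
The \emph{edge ring} $\kk[H]$ of a hypergraph $H$ is the algebra generated by the monomials $\prod_{v\in e}t_v$, where $e$ runs over the edges. Write $[n]=\{1,\ldots,n\}$. Let $V=V_1\sqcup\cdots\sqcup V_n$ with $|V_i|=r_i\ge1$. The edges of $K^{(k)}_{r_1,\ldots,r_n}$ are the $k$-subsets of $V$ that meet each $V_i$ at most once. The case $k=2$ gives $K_{r_1,\ldots,r_n}$. For $n=k$ the edge ring is a Segre product, which is treated in \cite{HN}. Hence we assume
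\[ 2\le k<n,\qquad\text{and we put } g=n-k. \]

Let $\one=(1,\ldots,1)\in\ZZ^n$ and $\Gamma=(\ZZ^n\oplus\ZZ)/\ZZ(\one,-g)$. We grade $S=\kk[x_v,z_i : v\in V,\ i\in[n]]$ by
\[ \deg x_v=(\eb_i,0)\ \ (v\in V_i),\qquad \deg z_i=(\eb_i,-1). \]
The edge ring is $S_0$ (Proposition~\ref{prop:small}). For $\chi\in\Gamma$, we put $M_\chi=S_\chi$.

\subsection{Main Results}
Let $\calC(r_1,\ldots,r_n)$ be the polytope of \cite[(1.1)]{HM}. It consists of the $c\in\mathbb{R}^n$ satisfying $c_i-c_j\le r_i$ for all $i,j$, and
\[
-|J|-\sum_{i\in[n-1]\setminus I}r_i-\sum_{j\in J}r_j+1+\varepsilon\ \le\ \sum_{i\in I}c_i-\sum_{j\in J}c_j\ \le\ |J|+1-\varepsilon .
\]
Here $I\subset[n-1]$, $J$ is a multiset of elements of $[n]\setminus I$ with $|I|=|J|+1$, and $\varepsilon$ is $1$ if $n\in J$ and $0$ otherwise. Our first result was proved for $n\le4$ in \cite[Theorem 1.5]{HM}.

\begin{thm}\label{main1}
Let $n\ge4$, or let $n=3$ and $r_1,r_2,r_3\ge2$. Then the classes of conic divisorial ideals of $\kk[K_{r_1,\ldots,r_n}]$ correspond bijectively to the points of $\calC(r_1,\ldots,r_n)\cap\ZZ^n$.
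\end{thm}

For $a\in\ZZ^n$, let $\ell(a)=|\{i : a_i=r_i\}|$, and set
\[ \calL=\{(a,b) : 0\le a_i\le r_i \text{ for all } i,\ \ b\ge0,\ \ b+\ell(a)<g\}\subset\Gamma. \]

\begin{thm}\label{main2}
Let $R=\kk[K^{(k)}_{r_1,\ldots,r_n}]$ and $E=\End_R(\bigoplus_{\chi\in\calL}M_\chi)$.
\begin{enumerate}
\item $E$ is an NCR of $R$.
\item $R$ is Gorenstein if and only if either $g=1$ and all $r_i\in\{1,k\}$, or $g\ge2$ and all $r_i=k/g$. In these cases $E$ is a splitting NCCR of $R$.
\end{enumerate}
\end{thm}

\begin{rem}
The Gorenstein cases with $g=1$, such as $K_{2,2,2}$, are also covered by \cite[Theorem 1.5]{HaN}. Those with $g\ge2$ form a two-parameter family, and we know of no earlier treatment of a member other than $K_4$. The family contains the toric ring of the hypersimplex $\Delta(k,2k)$ for every $k\geq2$, for which $|\calL|=\frac k2\binom{2k}{k}$. In that case $\calL$ resembles the exceptional collections on quotients of $(\mathbb{P}^1)^n$ found in \cite{CT,BDM}. For $K_4$ we obtain six summands, which corrects the list of five in \cite[Theorem 1.7]{HM}; see Remark~\ref{rem:K4}.
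\end{rem}

It is natural to ask whether every Gorenstein normal edge ring has a splitting NCCR. The answer is negative. Let
\[ R_{m,n}=\kk[x_1,\ldots,x_m,y_1,\ldots,y_n]/(x_1\cdots x_m-y_1\cdots y_n). \]
The edge ring of the cycle $C_{2n}$ is $R_{n,n}$.

\begin{thm}\label{main3}
Let $m,n\ge1$.
\begin{enumerate}
\item $R_{m,n}$ has an NCCR, which comes from a tilting bundle on a crepant resolution.
\item $R_{m,n}$ has a splitting NCCR if and only if $\min(m,n)\le2$ or $m=n=3$.
\end{enumerate}
In particular, $\kk[C_{2n}]$ has an NCCR for every $n\geq2$, and it has a splitting one if and only if $n\le3$.
\end{thm}

The case $\min(m,n)\le2$ is well known \cite{VdB1}: the resolution then has fibers of dimension at most one. In general it has fibers of dimension $\min(m,n)-1$. We do not settle whether every Gorenstein normal edge ring has an NCCR.

\subsection{Organization}
Section~\ref{sec:tilt} collects the facts on tilting bundles that we need. In Section~\ref{sec:facet}, we construct a small resolution of the edge ring of $K^{(k)}_{r_1,\ldots,r_n}$ and compute its class group. Theorems~\ref{main1}, \ref{main2} and \ref{main3} are proved in Sections~\ref{sec:conic}, \ref{sec:hyper} and \ref{sec:cycle}, respectively.

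\section{Tilting bundles on small resolutions}\label{sec:tilt}

We write $\D(\calX)$ for the bounded derived category of coherent sheaves on $\calX$. A \emph{small resolution} of $R$ is a smooth toric Deligne--Mumford stack $\calX$ whose coarse space is projective over $\Spec R$, such that $\calX\to\Spec R$ is an open immersion outside a closed substack of codimension at least two. A vector bundle $T$ is \emph{pretilting} if $\Ext^{>0}(T,T)=0$, and \emph{tilting} if moreover $\thick T=\D(\calX)$. The next lemma is standard (cf.\ \cite{VdB1,SpVdB2}).

\begin{lem}\label{lem:tilt}
Let $T\ne0$ be a pretilting bundle on a small resolution $\calX$ of $R$. Then $M=H^0(\calX,T)$ is reflexive and $E:=\End(T)=\End_R(M)$.
\begin{enumerate}
\item If $T$ is tilting, then $E$ is an NCR, and it is an NCCR when $R$ is Gorenstein.
\item If $R$ is Gorenstein, $\calX$ is a variety and $E$ has finite global dimension, then $T$ is tilting.
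\end{enumerate}
\end{lem}
\begin{proof}
The first assertion holds because sections of vector bundles extend across codimension two. If $R$ is Gorenstein, then $\omega_\calX$ is trivial, and Grothendieck duality gives
\begin{equation}\label{eq:dual}
\RHom_R(\RHom(F,F'),R)\cong\RHom(F',F)\qquad(F,F'\in\D(\calX)).
\end{equation}

(1) The ring $E$ is derived equivalent to the smooth stack $\calX$, so it has finite global dimension. In the Gorenstein case it is MCM by \eqref{eq:dual} with $F=F'=T$.

(2) For $F\in\D(\calX)$, the complex $\RHom(T,F)$ is perfect over $E$. Thus there is a triangle $F'\to F\to F''$ with $F'\in\thick T$ and $\RHom(T,F'')=0$. By \eqref{eq:dual} we have $\RHom(F'',T)=0$, so the triangle splits. A skyscraper sheaf $\calO_x$ is indecomposable and $\Hom(T,\calO_x)\ne0$, so it lies in $\thick T$. Therefore every $F''$ as above satisfies $\RHom(F'',\calO_x)=0$ for all $x$, and $F''=0$.
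\end{proof}

We compute cohomology by the following rule \cite[Theorem 9.1.3]{CLS}. Let $\Delta$ be the simplicial complex of the fan of a smooth toric variety, and let $D$ be a torus-invariant divisor. For a character $w$, let $I$ be the set of rays along which $D+\operatorname{div}(w)$ is negative, and let $\Delta_I$ be the induced subcomplex. Then
\begin{equation}\label{eq:coh}
H^l(\calO(D))_w\cong\widetilde H^{l-1}(\Delta_I;\kk).
\end{equation}

\section{Facets and class groups}\label{sec:facet}

Let $R=\kk[K^{(k)}_{r_1,\ldots,r_n}]$ and $G=\Hom(\Gamma,\kk^\times)$. For $A\subset[n]$, write $x_A$ for the set of variables $x_v$ with $v\in\bigcup_{i\in A}V_i$. Let $U\subset\Spec S$ be the open set of points at which
\begin{itemize}
\item for each $i$, the variables in $x_{\{i\}}\cup\{z_i\}$ do not all vanish, and
\item for each $A$ with $|A|=g$, the variables in $x_A$ do not all vanish.
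\end{itemize}
Put $\calX=[U/G]$. We call $x_v$ \emph{superfluous} if $g=1$ and $v$ is the only element of its part. Such a variable is a unit on $U$.

\begin{prop}\label{prop:small}
We have $R\cong S_0$, and $\calX$ is a small resolution of $R$. The group $\Cl(R)$ is the quotient of $\Gamma\cong\ZZ^n$ by the degrees of the superfluous variables. The ring $R$ is Gorenstein exactly in the cases listed in Theorem~\ref{main2}.
\end{prop}
\begin{proof}
Write $\alpha(V_i)=\sum_{v\in V_i}\alpha_v$. A Laurent monomial $x^\alpha z^\gamma$ has degree $(a,b)$ if and only if there is $t\in\ZZ$ with
\begin{equation}\label{eq:deg}
\alpha(V_i)+\gamma_i=a_i+t\ \ (i\in[n]),\qquad \sum_i\gamma_i=gt-b.
\end{equation}
Thus the monomials of $S_0$ correspond to the vectors $\alpha\ge0$ with $\sum_v\alpha_v=kt$ and $\alpha(V_i)\le t$. List the $kt$ vertices of the multiset $\alpha$ part by part, and deal them cyclically into $t$ sets. Each set is an edge, so $S_0\cong R$.

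By \eqref{eq:deg}, a monomial of degree $(\mathbf 0,b)$ with $b>0$ has $t>0$, and fewer than $g$ indices $i$ have $\alpha(V_i)=0$. Hence it vanishes outside $U$. Conversely, each point of $U$ is a non-zero of a monomial
\begin{equation}\label{eq:chart}
\prod_{i\in A}z_i\prod_{i\notin A}x_{v_i}\qquad(|A|<g,\ v_i\in V_i),
\end{equation}
which has degree $(\mathbf 0,g-|A|)$. The degrees of its factors generate a subgroup of index $g-|A|$ in $\Gamma$. So $U$ is the semistable locus for $(\mathbf 0,1)$, its stabilizers are finite, and the coarse space of $\calX$ is projective over $\Spec R$.

Let $y$ be a variable that is not superfluous. Some monomial of $S_0$ involves exactly the variables other than $y$. Indeed, we can take a multiple of a rational solution of \eqref{eq:deg} with $t=1$ and the following values:
\begin{itemize}
\item $\alpha(V_j)=(k-1)/(n-1)$ for $j\ne i$, if $y=z_i$;
\item $\alpha(V_j)=k/n$ for all $j$, if $y\in x_{\{i\}}$ and $r_i\ge2$;
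\item $\alpha(V_j)=k/(n-1)$ for $j\ne i$, if $y\in x_{\{i\}}$, $r_i=1$ and $g\geq2$.
\end{itemize}
Moreover, $y$ has exponent one in the monomial of some edge, so the degrees of the other variables generate $\Gamma$. Hence $G$ acts freely on the locus where the other variables are non-zero, and the quotient is an open subset of $\Spec R$. These loci cover $U$ up to codimension two. This proves smallness and the formula for $\Cl(R)$.

The anticanonical class is the sum $(r_1+1,\ldots,r_n+1,-n)$ of the degrees of all variables. It vanishes in $\Cl(R)$ if and only if $g$ divides $n$ and $r_i+1=n/g$ for each part without a superfluous variable. This is the stated condition.
\end{proof}

\section{Conic divisorial ideals}\label{sec:conic}

\subsection{Preliminaries on conic divisorial ideals}
Let $\beta_1,\ldots,\beta_N$ be the classes of the torus-invariant prime divisors of a toric ring with class group $\ZZ^n$. For $\lambda\in\ZZ^n$, put $h(\lambda)=\sum_j\max(\langle\lambda,\beta_j\rangle,0)$. The conic classes correspond to the interior lattice points of the zonotope $\sum_j[0,1]\beta_j$; see \cite{Bru,M1} and \cite[Theorem 3.2]{M2}. Equivalently, they correspond to the $c\in\ZZ^n$ with
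\begin{equation}\label{eq:zono}
\langle\lambda,c\rangle\le h(\lambda)-1\qquad\text{for all }\lambda\in\ZZ^n\setminus\{\mathbf 0\}.
\end{equation}
It suffices to test one integral normal vector $\lambda$ for each facet. Such a vector is orthogonal to $n-1$ linearly independent $\beta_j$'s. Given this criterion, the proof below is a short computation.

\subsection{Proof of Theorem~\ref{main1}}
Here $k=2$ and no variable is superfluous. As in \cite{HM}, we take $\deg z_1,\ldots,\deg z_{n-1}$ and $\deg x_v$ ($v\in V_n$) as the basis $\eb_1,\ldots,\eb_n$ of $\Gamma$. Then the $\beta_j$'s are
\[ \eb_i\ \text{(once)},\quad \eb_i-\one\ (r_i\text{ times})\quad\text{for } i<n;\qquad \eb_n\ (r_n\text{ times}),\quad \eb_n+\one\ \text{(once)}. \]
We have $h(\eb_i-\eb_j)=r_i+1$ for $i\neq j$. For $\lambda_{I,J}=\sum_{i\in I}\eb_i-\sum_{j\in J}\eb_j$, we have
\[ h(\lambda_{I,J})=|J|+2-\varepsilon,\qquad h(-\lambda_{I,J})=|J|+\sum_{i\in[n-1]\setminus I}r_i+\sum_{j\in J}r_j-\varepsilon. \]
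So the inequalities of $\calC(r_1,\ldots,r_n)$ are the cases $\lambda=\eb_i-\eb_j$ and $\lambda=\pm\lambda_{I,J}$ of \eqref{eq:zono}. We must show that they imply the remaining cases.

Let $\lambda$ be a facet normal. Suppose that $\sum_i\lambda_i=0$. The $\beta_j$'s orthogonal to $\lambda$ lie in the span of $\one$ and the $\eb_i$ with $\lambda_i=0$. Hence $\lambda$ is a multiple of some $\eb_i-\eb_j$.

Otherwise, rescale so that $\sum_i\lambda_i=1$. Each index $i$ supplies at most one direction orthogonal to $\lambda$. So, with at most one exceptional index, $\lambda_i\in\{0,1\}$ for $i<n$ and $\lambda_n\in\{0,-1\}$. Then $\lambda$ is integral, and it is some $\lambda_{I,J}$ unless it is one of
\[ \eb_n=\eb_1+(\eb_n-\eb_1),\qquad 2\eb_j-\eb_n=\eb_j+(\eb_j-\eb_n)\quad(j<n). \]
With $\rho=r_1+\cdots+r_{n-1}$, we compute
\begin{gather*}
h(\eb_j)=2,\quad h(-\eb_j)=\rho-r_j,\quad h(\eb_n)=r_n+2,\quad h(-\eb_n)=\rho,\\
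h(2\eb_j-\eb_n)=r_j+2,\quad h(\eb_n-2\eb_j)=\rho-r_j+r_n.
\end{gather*}
Thus $h-1$ is additive on both decompositions and on their negatives. Each remaining inequality is therefore a sum of two inequalities of $\calC(r_1,\ldots,r_n)$. \qed

\section{NCCRs of edge rings of complete multipartite hypergraphs}\label{sec:hyper}

We keep the notation of Section~\ref{sec:facet} and show that $T=\bigoplus_{\chi\in\calL}\calO(\chi)$ is a tilting bundle on $\calX$.

\subsection{Vanishing of cohomology}

\begin{lem}\label{lem:van}
Let $(a,b),(a',b')\in\calL$ and $\chi=(a-a',b-b')$. Then $H^0(\calX,\calO(\chi))=S_\chi$ and $H^{>0}(\calX,\calO(\chi))=0$.
\end{lem}
\begin{proof}
We apply \eqref{eq:coh} to $U$. The faces of $\Delta$ are the sets of variables containing no block $x_{\{i\}}\cup\{z_i\}$ and no $x_A$ with $|A|=g$. Let $x^\alpha z^\gamma$ be a Laurent monomial of degree $\chi$, and let $I$ be the set of variables with negative exponent. We have to show that $\Delta_I$ is acyclic if $I\ne\emptyset$.

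First, we claim that $\Delta_I$ is acyclic whenever $I$ contains at least $g$ blocks. We use induction on $g$. Choose a block $x_{\{i\}}\cup\{z_i\}\subset I$. The faces of $\Delta_I$ not containing $x_{\{i\}}$ form a cone with apex $z_i$, and this cone is all of $\Delta_I$ if $g=1$. If $g\ge2$, then $\Delta_I$ is the union of this cone and the cone $x_{\{i\}}*\Delta'$. Here $\Delta'$ is the complex on the remaining variables of $I$ defined with $g-1$ in place of $g$. The two cones meet in $(\partial x_{\{i\}})*\Delta'$, which is acyclic by induction. This proves the claim.

Now suppose that $I\ne\emptyset$ and that $\Delta_I$ is not acyclic. Since $\Delta_I$ is not a cone, $I$ is a union of minimal non-faces. Thus $I=x_A\cup\{z_i : i\in C\}$ with $C\subset A$, and either $A=C$ or $|A|\ge g$. By the claim, $|C|<g$.

Let $t$ be as in \eqref{eq:deg}. For $i\in A$ we have $\alpha(V_i)\le-r_i$, and so
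\begin{equation}\label{eq:gamma}
\gamma_i\ge t+r_i-a_i'\ge t.
\end{equation}
Let $C\subset B\subset A$. Since $\gamma_i\ge0$ for $i\notin B$, we get
\[ gt-b+b'=\sum_i\gamma_i\ge t|B|+|B|-\ell(a'). \]
Together with $b\ge0$ and $b'+\ell(a')\le g-1$, this yields
\[ (t+1)(g-|B|)\ge1. \]
Taking $B=C$ gives $t\ge0$, and then $C=\emptyset$ by \eqref{eq:gamma}. Hence $|A|\ge g$, and taking $B=A$ gives a contradiction.
\end{proof}

\subsection{Generation}

\begin{lem}\label{lem:gen}
We have $\thick T=\D(\calX)$.
\end{lem}
\begin{proof}
(a) We first show that $\calO(a,b)\in\thick T$ if $0\le a_i\le r_i$ for all $i$ and $b\ge0$. We use induction on $b$, and for fixed $b$ on $\sum_ia_i$. Let $A=\{i : a_i=r_i\}$. We may assume $b+|A|\ge g$.

Let $Z\subset\calX$ be the zero locus of $x_A$. The Koszul resolution of $\calO_Z(a,b)$ consists of $\calO(a,b)$ and bundles $\calO(a',b)$ with $\mathbf 0\le a'\le a$ and $a'\ne a$. So it suffices to show that $\calO_Z(a,b)\in\thick T$. If $|A|\ge g$, then $Z$ is empty. If $|A|<g$, we use that $z_i$ is a unit on $Z$ for $i\in A$ and that $(\one,-g)=0$ in $\Gamma$. We obtain
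\[ \calO_Z(a,b)\cong\calO_Z\Bigl(a+\sum_{i\notin A}\eb_i,\ b-g+|A|\Bigr). \]
Since $0\le b-g+|A|<b$, all terms of the Koszul resolution of the right-hand side lie in $\thick T$ by induction.

(b) Suppose that $a\ge\mathbf 0$, $b\ge0$ and $a_i>r_i$ for some $i$. The Koszul complex of the block $x_{\{i\}}\cup\{z_i\}$ is exact on $\calX$. It resolves $\calO(a,b)$ by bundles $\calO(a-j\eb_i,b')$ with $1\le j\le r_i+1$ and $b'\in\{b,b+1\}$. By induction on $\sum_ia_i$, we get $\calO(a,b)\in\thick T$ for all $a\ge\mathbf 0$ and $b\ge0$.

(c) Let $\chi\in\Gamma$, and let $N$ be a large multiple of $g!$. Then each $\chi+(\mathbf 0,jN)$ with $j\ge1$ has a representative as in (b). Suitable powers of the monomials \eqref{eq:chart} are sections of $\calO(\mathbf 0,N)$ with no common zero. Their Koszul complex shows that $\calO(\chi)\in\thick T$. Finally, the $\calO(\chi)$ generate $\D(\calX)$, because finitely generated graded $S$-modules have finite free resolutions.
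\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
By Lemmas~\ref{lem:van} and \ref{lem:gen}, $T$ is tilting and $H^0(\calX,T)=\bigoplus_{\chi\in\calL}M_\chi$. The theorem follows from Proposition~\ref{prop:small} and Lemma~\ref{lem:tilt}. \qed

\begin{rem}\label{rem:K4}
For $K_4$, the list in \cite[Theorem 1.7]{HM} is
\[ \{(0,0,0,0),\ (1,0,0,0),\ (1,0,0,1),\ (1,1,0,1),\ (1,1,1,2)\} \]
in the basis of Section~\ref{sec:conic}. After adding $(1,0,1,1)$, every difference of two members is conic, or is $\pm(0,1,1,2)$ or $\pm(0,-1,1,0)$. The latter classes have the form $\deg z_i-\deg z_j$, so they are MCM by Theorem~\ref{main2}. Hence the endomorphism ring of the six ideals is MCM. A module giving an NCCR cannot be enlarged in this way \cite[Proposition 4.5]{IW}, so the five classes do not give an NCCR. The existence statement for $K_4$ remains true by Theorem~\ref{main2}.
\end{rem}

\section{NCCRs of edge rings of even cycles}\label{sec:cycle}

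\subsection{Preliminaries on the staircase resolution}
The toric ring $R_{m,n}$ is defined by the cone over a product of two simplices. Its invariant prime divisors $D_{ij}$ are indexed by $[m]\times[n]$, and
\[ \operatorname{div}x_i=\sum_jD_{ij},\qquad\operatorname{div}y_j=\sum_iD_{ij}. \]
The staircase triangulation gives a smooth variety $X_{m,n}$, which is a small resolution of $R_{m,n}$. Its cones correspond to the chains in the product poset $[m]\times[n]$. Put
\[ N_{ij}=\calO\Bigl(-\sum_{i'\le i,\,j'\le j}D_{i'j'}\Bigr)\qquad(0\le i\le m,\ 0\le j\le n). \]
This bundle is generated by the sections $x_1\cdots x_i$ and $y_1\cdots y_j$. It is trivial if $i\in\{0,m\}$ or $j\in\{0,n\}$. From the formulas for the divisors of $x_m$ and $y_j$, we get
\begin{equation}\label{eq:row}
N_{m-1,q}\cong\calO(D_{m1}+\cdots+D_{mq})\cong\calO(-D_{m,q+1}-\cdots-D_{mn}).
\end{equation}
Let $i\ge i'$ and $j\le j'$. The section $y_1\cdots y_j$ of $N_{ij}$ and the section $x_1\cdots x_{i'}$ of $N_{i'j'}$ have no common zero. Hence there is an exact sequence
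\begin{equation}\label{eq:kos}
0\to\calO\to N_{ij}\oplus N_{i'j'}\to N_{ij}\otimes N_{i'j'}\to0.
\end{equation}

We call a tensor product of bundles $N_{ij}$, with repetitions allowed, \emph{positive}. The product of all the $N_{ij}$ is ample, since the staircase fan is the common refinement of the subdivisions that they define. So the positive bundles generate the derived category of every open subset of $X_{m,n}$.

Let $\calN\subset\D(X_{m,n})$ be the closure of the positive bundles under extensions, direct summands and the shift $[1]$. We call $P\in\calN$ \emph{$\calN$-projective} if $\Ext^{>0}(P,N)=0$ for all positive $N$, or equivalently for all $N\in\calN$. The next lemma is the universal extension argument of \cite{VdB1,TU,HP}, in the form used for silting reduction in \cite{IY}.

\begin{lem}\label{lem:glue}
Let $P$ be $\calN$-projective and let $Q\in\calN$. There is a morphism $Q'\to Q$ with $Q'\in\calN$ and with cone in $\thick P$, such that the following holds. For $N\in\calN$ and $l>0$, every morphism $Q'\to N[l]$ that factors through an object of $\thick P$ is zero.
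\end{lem}
\begin{proof}
Suppose that $l>0$ is maximal with $\Ext^l(Q,P)\ne0$. Finitely many module generators of this group give a triangle
\[ P^{\oplus s}[l-1]\to Q_1\to Q\to P^{\oplus s}[l]. \]
Then $Q_1\in\calN$ and $\Ext^{\ge l}(Q_1,P)=0$. Repeating this, we obtain $Q'$ with $\Ext^{>0}(Q',P)=0$.

Since $\Ext^{>0}(P,P)=0$, each object of $\thick P$ is a summand of an object $F$ lying in a triangle $F'\to F\to F''$, where $F'$ is an iterated extension of summands of the $P[i]$ with $i\le0$, and $F''$ is such an extension with $i>0$ (see \cite[Section 2]{AI}). We have $\Hom(Q',F'')=0$ and $\Hom(F',N[l])=0$. Hence every composite $Q'\to F\to N[l]$ vanishes.
\end{proof}

\subsection{Construction of a tilting bundle}

\begin{prop}\label{prop:proj}
There is an $\calN$-projective object $T_{m,n}$ with $\thick T_{m,n}=\D(X_{m,n})$.
\end{prop}
\begin{proof}
We use induction on $m$, for all $n$ simultaneously. For $m=1$ we have $X_{1,n}=\mathbb{A}^n$, and we take $\calO$. Now let $X=X_{m+1,n}$ and $B=X_{m,n}$.

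\medskip\noindent
\emph{Step 1: direct images.}
The substitution $x_m\mapsto x_mx_{m+1}$ defines a toric morphism $\pi:X\to B$. Write $D_j$ for $D_{mj}\subset B$, and write $E_j,E'_j$ for $D_{mj},D_{m+1,j}\subset X$. Then $\pi^*D_j=E_j+E_j'$. Define fractional ideals on $X$ by
\[ L_p=\calO(-E_1-\cdots-E_p)\quad(0\le p\le n),\qquad L_{p+n}=x_mL_p\quad(p\in\ZZ). \]
We have $\pi^*N_{ij}=N_{ij}$ for $i<m$, and $N_{mq}=L_q\otimes\pi^*N_{m-1,q}$. By \eqref{eq:kos}, it suffices to test $\calN$-projectivity on $X$ against the bundles
\begin{equation}\label{eq:test}
N_{mq}\otimes\pi^*N\qquad(0\le q<n,\ N\text{ positive on }B).
\end{equation}

Reading indices modulo $n$, put $I(i,j)=\calO_B(-\sum_{i<l\le j}D_l)$. In particular, $I(i,j)=\calO_B$ for $i\ge j$. We claim that
\begin{equation}\label{eq:push}
R\pi_*(L_i^{-1}\otimes L_j)=\bigoplus_{s\in\ZZ}x_m^s\,I(i+sn,j).
\end{equation}
Each character on $X$ is uniquely the product of some $x_m^s$ and a character $w$ on $B$. Replacing $i$ by $i+sn$, we may assume $s=0$. Comparing orders along $E_l$ and $E_l'$ gives the formula for $\pi_*$. For the higher direct images, apply \eqref{eq:coh} over an affine chart of $B$. The only minimal non-faces are the pairs $\{E_l,E'_{l'}\}$ with $l>l'$. Let $i\le j$. If $E_l'$ is negative for $w$, then so is $E_l$. Thus the negative rays either span a simplex, or span a cone with apex $E_l$, where $l$ is minimal with $E'_l$ negative. For $i\ge j$, exchange the roles of $E$ and $E'$ and take $l$ maximal. This proves the claim.

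Let $\calS_p\subset\D(X)$ be the thick subcategory generated by the $L_q\otimes\pi^*F$ with $0\le q<p$ and $F\in\D(B)$. By \eqref{eq:kos}, $\calS_n$ contains all positive bundles, so $\calS_n=\D(X)$. We construct an $\calN$-projective generator of $\calS_p$ by induction on $p$.

By \eqref{eq:push} and \eqref{eq:row}, $R\pi_*N_{mq}$ is a direct sum of copies of $\calO_B$ and $N_{m-1,q}$. Hence $\pi^*T_{m,n}$ is $\calN$-projective, and it generates $\calS_1$. From now on, let $1\le p<n$, and let $P$ be an $\calN$-projective generator of $\calS_p$.

\medskip\noindent
\emph{Step 2: the next generator.}
The substitution $y_p\mapsto y_p\cdots y_n$ defines a toric morphism $\phi:B\to X_{m,p}$ with $\phi^*N_{ij}=N_{ij}$ for $j<p$. Let $B^\circ\subset B$ be the complement of the $D_{ij}$ with $i<m$ and $j>p$. It contains $D_p$. For $j\ge p$, the bundle $N_{ij}$ is trivial on $B^\circ$, being generated by $x_1\cdots x_i$ there. So on $B^\circ$, each positive bundle is the pullback under $\phi$ of a positive bundle. Put
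\[ Q=N_{mp}\otimes\pi^*\phi^*T_{m,p}\in\calN, \]
and let $Q'\to Q$ be as in Lemma~\ref{lem:glue}.

The objects $F\in\D(B)$ with $L_p\otimes\pi^*F\in\thick(P\oplus Q)$ form a thick subcategory. It contains $N_{m-1,p}\otimes\phi^*\D(X_{m,p})$, whose restriction generates $\D(B^\circ)$. It also contains every $F$ supported outside $B^\circ$, because then $L_p\otimes\pi^*F\cong L_{p-1}\otimes\pi^*F$. So it is all of $\D(B)$, and $P\oplus Q'$ generates $\calS_{p+1}$. It remains to show that $Q'$ is $\calN$-projective.

\medskip\noindent
\emph{Step 3: a complex orthogonal to $\calS_p$.}
Fix $q$ with $p\le q<n$. Put $\fka=I(p-1,q)$ and $\fkb=I(q,n)$. Consider the following complex $K$ of fractional ideals on $X$, in degrees $-3,\ldots,0$:
\[ \fka\fkb L_q\ \to\ \fka\fkb L_{p-1}\oplus\fka L_n\ \to\ \fka L_{p-1}\oplus L_n\ \to\ L_q. \]
Its maps are $u\mapsto(u,u)$, $(u,v)\mapsto(u-v,u-v)$ and $(u,v)\mapsto u-v$. They are defined because $L_n\subset L_q\subset L_{p-1}$, $\fka L_{p-1}\subset L_q$ and $\fkb L_q\subset L_n$.

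By \eqref{eq:push}, the part $s=0$ of $R\pi_*(L_i^{-1}\otimes K)$ is a complex of ideals of $\calO_B$ with the same maps. In the three cases that we need, it is as follows, where $\fkc=I(p,q)$:
\[
\begin{array}{ll}
i\le p-1: & I(i,p-1)\cdot[\ \fka^2\fkb\to\fka\fkb\oplus\fka^2\fkb\to\fka\oplus\fka\fkb\to\fka\ ],\\[2pt]
i\ge n: & [\ \fka\fkb\to\fka\fkb\oplus\fka\to\fka\oplus\calO_B\to\calO_B\ ],\\[2pt]
i=p: & [\ \fka\fkb\fkc\to\fka\fkb\oplus\fka\fkb\fkc\to\fka\oplus\fkb\fkc\to\fkc\ ].
\end{array}
\]
The first two complexes are exact. Since $\fka=\fkc(-D_p)$, the third is a resolution of $\fkc\otimes\calO_Z$, where $Z=D_p\cap(D_{q+1}+\cdots+D_n)$. Summing over $s$, we obtain
\[ R\pi_*(L_i^{-1}\otimes K)=0\quad(0\le i<p),\qquad R\pi_*(L_p^{-1}\otimes K)=\fkc\otimes\calO_Z. \]
In particular, $\Hom(\calS_p,K\otimes\pi^*F)=0$ for all $F\in\D(B)$.

Let $Y$ be the divisor $D_{mp}$ of $X_{m,p}$. From the fan, we see that $D_p\cong Y\times\Spec\kk[y_{p+1},\ldots,y_n]$. The map $\phi|_{D_p}$ is the projection to $Y$, and $Z$ is defined by $y_{q+1}\cdots y_n=0$. The bundles $\fkc$ and $N_{m-1,p}$ are trivial on $D_p$. Let $N$ be positive on $B$, and choose a positive $N'$ on $X_{m,p}$ with $N\cong\phi^*N'$ on $B^\circ$. Then
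\begin{align*}
\Ext^l(Q',K\otimes\pi^*N)&\cong\Ext^l(Q,K\otimes\pi^*N)\\
&\cong\Ext^l(T_{m,p},N'\otimes\calO_Y)\otimes_\kk\kk[y_{p+1},\ldots,y_n]/(y_{q+1}\cdots y_n).
\end{align*}
By \eqref{eq:row}, $\calO(-Y)$ is positive, so $N'\otimes\calO_Y\in\calN$. Therefore
\begin{equation}\label{eq:key}
\Ext^{>0}(Q',K\otimes\pi^*N)=0\qquad\text{for all positive }N\text{ on }B.
\end{equation}

\medskip\noindent
\emph{Step 4: projectivity.}
We show that every $f:Q'\to L_q\otimes\pi^*N[l]$, with $0\le q<n$, $l>0$ and $N$ positive, vanishes in $\D(X)/\calS_p$. This is clear if $q<p$, so let $q\ge p$.

Let $C$ be the complex formed by the first three terms of $K$, placed in degrees $-2,-1,0$. There is a triangle $C\to L_q\to K$. The two middle terms of $K$ lie in $\calS_p$, since $L_n\cong L_0$. By \eqref{eq:row}, we have $\fka\fkb\cong N_{m-1,p-1}$. So the projection
\[ C\to\fka\fkb L_q[2]\cong L_q\otimes\pi^*N_{m-1,p-1}[2] \]
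is an isomorphism in $\D(X)/\calS_p$. By \eqref{eq:key}, $f$ lifts to $C\otimes\pi^*N[l]$. Composing with the projection gives
\[ f_1:Q'\to L_q\otimes\pi^*(N\otimes N_{m-1,p-1})[l+2]. \]
If $f_1$ vanishes in $\D(X)/\calS_p$, then so does $f$. The morphism $f_1$ has the same form as $f$, so we can iterate and obtain morphisms $f_j$ of degree $l+2j$. As $Q'$ is a fixed perfect complex and the targets are shifted line bundles, $f_j=0$ for $j\gg0$.

Thus $f$ factors through $\calS_p=\thick P$. This applies to the bundles \eqref{eq:test}, and Lemma~\ref{lem:glue} shows that $Q'$ is $\calN$-projective. Both inductions are now complete.
\end{proof}

\subsection{Proof of Theorem~\ref{main3} (1)}
Let $T=T_{m,n}$. Since $T\in\calN$, its cohomology sheaves lie in degrees $\le0$. For an ample positive bundle $N$, we have $H^{>0}(T^\vee\otimes N^{\otimes s})=0$ for all $s\geq0$. By Serre vanishing, the cohomology sheaves of $T^\vee$ also lie in degrees $\le0$. Hence $T$ is a vector bundle. It is tilting by Proposition~\ref{prop:proj}, and Lemma~\ref{lem:tilt} applies. \qed

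\subsection{Proof of Theorem~\ref{main3} (2)}
We identify divisor classes with integer matrices $a=(a_{ij})$ modulo the matrices $(\rho_i+\kappa_j)$. We call $a$ \emph{balanced} if
\[ |a_{ij}+a_{i'j'}-a_{ij'}-a_{i'j}|\le1\qquad\text{for all }i,i',j,j'. \]
Consider the lattice $\Lambda=\ZZ^3/\ZZ(1,1,1)$. Join two points if their difference has a representative in $\{0,1\}^3\setminus\{\mathbf 0,\one\}$. This gives the triangular lattice. Every set of pairwise adjacent points lies in a translate of $\Theta=\{\mathbf 0,\eb_1,\eb_1+\eb_2\}$ or of $-\Theta$.

\begin{lem}\label{lem:bal}
If $m\le3$ and $a$ is balanced, then $\calO(\sum a_{ij}D_{ij})$ has no higher cohomology on $X_{m,n}$.
\end{lem}
\begin{proof}
By repeating a row, we may regard the columns of $a$ as points of $\Lambda$. They are pairwise equal or adjacent. After permuting rows and changing $a$ within its class, each column is $(0,0,0)$, $(1,0,0)$ or $(1,1,0)$. A column with $k_j$ ones has entries $\lfloor(k_j-i+3)/3\rfloor$. Hence the original matrix has the form $a_{ij}=\lfloor\rho_i+\kappa_j\rfloor$ with rational $\rho_i,\kappa_j$.

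In \eqref{eq:coh}, the set $I$ therefore consists of the rays lying in an open half-space. So $\Delta_I$ is a deformation retract of the intersection of this half-space with the product of simplices, which is convex or empty.
\end{proof}

\noindent\emph{Existence.}
By symmetry we may assume $m\le n$, and the case $m=1$ is trivial. For $m=2$, take the bundles $N_{1j}$ with $0\le j<n$. For $m=n=3$, take
\[ N_{11},\quad N_{12},\quad N_{21},\quad N_{22},\quad N_{11}\otimes N_{22},\quad N_{12}\otimes N_{21}. \]
For rows $i_1<i_2$ and columns $j_1<j_2$, the alternating sum of the matrix of $N_{ij}$ is $-1$ if $i_1\le i<i_2$ and $j_1\le j<j_2$, and $0$ otherwise. On each list, every such sum takes at most two consecutive values. Thus all differences are balanced, and the direct sum is pretilting by Lemma~\ref{lem:bal}.

In the second case, \eqref{eq:kos} for $N_{21}$ and $N_{12}$ shows that $\calO$ lies in the generated thick subcategory. In both cases, \eqref{eq:kos} expresses each remaining positive bundle through positive bundles with fewer factors. So the direct sum is tilting, and it gives a splitting NCCR.

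\medskip\noindent\emph{Non-existence.}
Let $m\ge3$ and $n\ge4$, and suppose that a set $\mathcal M$ of classes gives a splitting NCCR. Choose $m'$ rows and $n'$ columns, and invert the variables of the other rows and columns. We obtain a Laurent polynomial ring over $R_{m',n'}$. Hence the corresponding submatrices of the members of $\mathcal M$ give a splitting NCCR of $R_{m',n'}$ (cf.\ \cite{MS}). The rank one MCM classes of $R_{2,2}$ are $0,\pm1\in\ZZ$. So all differences of members of $\mathcal M$ are balanced.

We claim that the $3\times3$ submatrices in any fixed position represent at least six classes. By Lemmas~\ref{lem:bal} and \ref{lem:tilt} (2), the corresponding line bundles form a tilting bundle on $X_{3,3}$. By graded projective resolutions over its endomorphism ring, they generate the Grothendieck group of $X_{3,3}$. This group has rank six, because $X_{3,3}$ is paved by affine spaces indexed by its six maximal cones. This proves the claim.

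Now keep only the first three rows. For distinct $j,l\in[4]$, take the difference of the $j$-th and $l$-th columns of each member of $\mathcal M$. The resulting points of $\Lambda$ lie in a triangle $\Theta_{jl}$, and we may choose $\Theta_{lj}=-\Theta_{jl}$. Draw an arrow $j\to l$ if $\Theta_{jl}$ is a translate of $\Theta$. This defines a tournament on four vertices, so there is a transitive triple $j\to l\to h$, $j\to h$.

The class of the submatrix in columns $j,l,h$ is determined by a pair $(u,v)\in\Theta_{jl}\times\Theta_{lh}$ with $u+v\in\Theta_{jh}$. The set $\Theta+\Theta$ consists of three vertices, each a sum in one way, and three edge midpoints, each a sum in two ways. The midpoints form a translate of $-\Theta$, so a translate of $\Theta$ contains at most two of them. Hence there are at most $2+2+1=5$ such pairs, which contradicts the claim. \qed

\end{document}
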